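\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Yr}{\mathcal{Y}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[An optimal $L^p$ Poincar\'e inequality for triangles]{Nonlinear and anisotropic fundamental tones of triangles: \\ an optimal $L^p$ Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal Poincar\'e inequality for triangles is shown to survive, with the same constant, when the gradient is replaced by the largest of the three derivatives along the sides. The new inequality is affine invariant, is sharp on every triangle, and is proved in $L^p$ for all $1\le p\le 2$. It yields the sharp diameter bound for the Neumann $p$-Laplacian on triangles, in every norm.

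For large $p$ the inequality is false, even in the Euclidean norm: the equilateral triangle violates it.
\end{abstract}

\maketitle

\section{\bf Introduction}

Laugesen and Siudeja \cite{LS} proved that on a triangle $T$ of diameter $D$, every function $v$ of mean zero satisfies
\begin{equation}\label{eq:LS}
D^2\int_T |\nabla v|^2\,dA \ \ge\ j_{1,1}^2\int_T v^2\,dA ,
\end{equation}
where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. The constant is approached only by letting the triangle collapse. We show that most of the gradient in \eqref{eq:LS} can be discarded, and that the exponent can be lowered. If $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are the side vectors of $T$, then
\[
\int_T \max_i |\mathbf e_i\cdot\nabla v|^p\,dA\ \ge\ \Lambda_p^p\,\min_{c}\int_T|v-c|^p\,dA,\qquad 1\le p\le2 .
\]
Here $\Lambda_p^p$ is the first positive radial Neumann eigenvalue of the $p$-Laplacian on the unit disk, so that $\Lambda_2=j_{1,1}$. The constant is optimal on \emph{every} triangle.

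One consequence is that among triangles of given diameter, in any norm,
\[
\text{the Neumann tone of the $p$-Laplacian is lowest in a degenerate limit, if $1\le p\le2$.}
\]
It is natural to expect the same inequality for all $p$, since the corresponding theorem for convex domains has no restriction on the exponent. We disprove this expectation.

The proof in \cite{LS} splits eigenfunctions into symmetric and antisymmetric parts. A recent proof by Seto, Wei and Xia \cite{SWX} combines Green's identity with the topology of the nodal set. Both depend on linearity. We instead rearrange $v$ so that its level curves are monotone (Section~\ref{sec:rearr}). We then try to build, on each side of a level curve, a vector field that certifies the inequality there (Section~\ref{sec:fields}). Either construction can break down, and the heart of the matter is that they cannot both do so (Sections~\ref{sec:key} and \ref{sec:proof}).

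The inequality \eqref{eq:LS} has been extended to spherical and hyperbolic triangles \cite{SWX}, supplemented by monotonicity and asymptotics along the isosceles family \cite{DSZ}, and complemented by bounds on eigenvalue sums \cite{LPS}. Those papers all treat the linear Laplacian. We have found no earlier sharp diameter bound for triangles with $p\ne2$, or with a general norm.

\section{\bf Notation}

For $1\le p<\infty$ the \textbf{fundamental tone} of a triangle $T$ is
\[
\mu_{1,p}=\inf\frac{\int_T|\nabla v|^p\,dA}{\min_{c}\int_T|v-c|^p\,dA},
\]
the infimum being taken over nonconstant $v\in W^{1,p}(T)$. For $p>1$ it is the first nonzero Neumann eigenvalue of the $p$-Laplacian. We write
\[
|\nabla v|_T=\max_{i=1,2,3}|\mathbf e_i\cdot\nabla v| ,\qquad p'=\frac p{p-1}.
\]

For $p>1$ the \textbf{radial mode} $\phi$ is the solution of
\begin{equation}\label{eq:radial}
-\big(\rho|\phi'|^{p-2}\phi'\big)'=\rho|\phi|^{p-2}\phi,\qquad \phi(0)=1,\quad\phi'(0)=0 .
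\end{equation}
This solution exists, is unique and oscillates \cite{W}. Let $R$ be its first zero, and let $\Lambda_p>R$ be the first positive zero of $\phi'$. When $p=2$ we have $\phi=J_0$ and $\Lambda_2=j_{1,1}$. We define $\Lambda_1=2\sqrt2$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_I|\phi'|^p\rho\,d\rho=\int_I|\phi|^p\rho\,d\rho,\qquad \int_0^{\Lambda_p}|\phi|^{p-2}\phi\,\rho\,d\rho=0,
\end{equation}
where $I$ is either $(0,R)$ or $(R,\Lambda_p)$.

\section{\bf Results}

Our main result involves no metric at all.

\begin{theorem}\label{th:main}
Let $1\le p\le2$. For every triangle $T$ and every $v\in W^{1,p}(T)$,
\begin{equation}\label{eq:main}
\int_T|\nabla v|_T^p\,dA\ \ge\ \Lambda_p^p\,\min_c\int_T|v-c|^p\,dA .
\end{equation}
The constant is best possible for each $T$. If $p>1$, then equality holds for $v=\phi\big(\Lambda_p(1-\lambda)\big)$, where $\lambda$ is any one of the barycentric coordinates.
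\end{theorem}

Since $|\nabla v|_T\le D|\nabla v|$, the case $p=2$ contains \eqref{eq:LS}. The same observation applies to any norm.

\begin{corollary}[Optimal $L^p$ Poincar\'e inequality for triangles]\label{co:norm}
Let $1\le p\le2$, let $\|\cdot\|$ be a norm on the plane with dual norm $\|\cdot\|_*$, and let $T$ be a triangle of diameter $D$ in that norm. Then
\[
\min_c\int_T|v-c|^p\,dA\le\Big(\frac D{\Lambda_p}\Big)^{\!p}\int_T\|\nabla v\|_*^p\,dA ,\qquad v\in W^{1,p}(T),
\]
and for no norm can $\Lambda_p$ be increased. In the Euclidean case,
\begin{equation}\label{eq:eucl}
\mu_{1,p}D^p\ge\Lambda_p^p ,
\end{equation}
and acute isosceles triangles approach equality as their aperture tends to zero.
\end{corollary}

\begin{proof}
The inequality holds because $|\mathbf e_i\cdot\nabla v|\le D\|\nabla v\|_*$. For sharpness, choose $\mathbf z,\mathbf n$ with $\|\mathbf z\|=\|\mathbf n\|_*=\mathbf n\cdot\mathbf z=1$, and choose $\mathbf z'\neq0$ with $\mathbf n\cdot\mathbf z'=0$. On the triangle with vertices $0$ and $\mathbf z\pm\delta\mathbf z'$, the barycentric coordinate $\lambda$ of the origin has gradient $-\mathbf n$. Thus $\|\nabla v\|_*=|\nabla v|_T$ for all functions $v$ of $\lambda$, and such functions saturate \eqref{eq:main} (see Section~\ref{sec:proof}). Finally, $D\to1$ as $\delta\to0$.
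\end{proof}

Some restriction on the exponent is necessary.

\begin{theorem}\label{th:large}
For the equilateral triangle,
\[
\limsup_{p\to\infty}\frac{\mu_{1,p}D^p}{\Lambda_p^p}\le\frac e{\sqrt{3\pi}}\simeq0.885 .
\]
Hence \eqref{eq:eucl} and \eqref{eq:main} are false for all sufficiently large $p$.
\end{theorem}

We do not know the exponent at which either inequality first fails, nor the optimal constants beyond it.

\subsubsection*{Remarks on the literature.} For convex domains the sharp bound is
\[
\mu_{1,p}D^p\ge\pi_p^p,\qquad \pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},\qquad \pi_1=2 .
\]
It is due to Payne and Weinberger \cite{PW} for $p=2$, to Acosta and Dur\'an \cite{AD} for $p=1$, and to Esposito, Ferone, Nitsch, Trombetti and Valtorta \cite{ENT,FNT,V} in general. Anisotropic versions were found by Wang and Xia \cite{WX} and by Della Pietra, Gavitone and Piscitelli \cite{DGP}. Amato, Bucur and Fragal\`a \cite{ABF} added a remainder term, which vanishes as the domain collapses. Corollary~\ref{co:norm} improves the leading constant for triangles, since $\Lambda_p>\pi_p$ by \eqref{eq:Delta} below.

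Our two basic tools are adaptations of classical ones. Monotone rearrangement is treated in \cite{K}, and the version used here resembles the compressions of discrete isoperimetry (see for example \cite{VR}). Lower bounds by vector fields go back to Hersch \cite{H}, and for $p\neq2$ they amount to Picone's inequality \cite{AH}.

\section{\bf The radial mode and its Riccati equation}\label{sec:radial}

From here through Section~\ref{sec:key} we fix $1<p\le2$ and write $\Lambda=\Lambda_p$.

\subsection{States}
For $Z\ge0$ put $F(Z)=1+(p-1)Z^{p'}$ and
\[
\eps=\int_Z^\infty\frac{dz}{F(z)},\qquad \sigma=\frac Z{F(Z)},\qquad g=\eps+\sigma,\qquad Y=\int_0^Z\frac{z\,dz}{F(z)^2}.
\]
Let $a=\pi_p/2$ be the value of $\eps$ at $Z=0$, and put $\psi=a-g$. As $Z$ runs from $0$ to $\infty$, the quantities $\eps$ and $g$ decrease from $a$ to $0$, while $Y$ increases from $0$ to a finite limit $Y_\infty$. Any one of $Z,\eps,Y$ thus determines all these quantities, and we refer to them jointly as a \textbf{state}. Differentiation gives
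\[
dZ=-F\,d\eps,\qquad dY=-\sigma\,d\eps,\qquad \frac{d\psi}{dY}=pZ^{p'-1},\qquad \frac{d\sigma}{d\eps}=\frac{pZ^{p'}}F-1 .
\]
Hence $\psi$ is a convex increasing function of $Y$, and $\sigma$ is a concave function of $\eps$.

When $p=2$ one finds $a=\pi/2$, $Y_\infty=1/2$ and $\psi=\Phi(2Y)$, where
\[
\Phi(h)=\int_0^h\sqrt{\frac s{1-s}}\,ds=\arcsin\sqrt h-\sqrt{h(1-h)} .
\]
The first lemma compares the other exponents with this one.

\begin{lemma}\label{le:compare}
(a) $Y_\infty\ge2a^2/\pi^2$.

(b) If $K\ge Y_\infty$, then $\psi(Y)/\Phi(Y/K)$ is nondecreasing on $(0,Y_\infty]$.
\end{lemma}

\begin{proof}
(a) Let $s=1/p'$ and $\vartheta=\pi(1-2s)/2\in[0,\pi/2)$. Evaluating Beta integrals,
\[
a=(p-1)^{-s}\frac{\pi s}{\sin\pi s},\qquad Y_\infty=(p-1)^{-2s}\frac{\pi s(1-2s)}{\sin2\pi s},
\]
so that
\[
\frac{Y_\infty}{a^2}=\frac2{\pi^2}\,\frac{\vartheta\cot\vartheta}{1-2\vartheta/\pi},
\]
with limits understood when $p=2$. The last fraction is at least $1$ because $\vartheta\cot\vartheta$ is concave.

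(b) Both functions vanish at $0$, so it is enough that the ratio of their derivatives be nondecreasing. Since $\Phi'(Y/Y_\infty)/\Phi'(Y/K)=\sqrt{(K-Y)/(Y_\infty-Y)}$ is nondecreasing, we may take $K=Y_\infty$.

Put $H=Y/Y_\infty$, $\omega=\log\big((p-1)Z^{p'}\big)$ and $\theta=e^\omega/(1+e^\omega)$. Up to constant factors, $\psi'(Y)$ equals $e^{\omega/p}$ and $H_\omega$ equals $e^{2\omega/p'}(1+e^\omega)^{-2}$. The claim therefore amounts to
\[
G:=\frac2pH(1-H)-H_\omega\ge0 .
\]
We compute
\[
G_\omega=2H_\omega\Big[\frac2p-1+\theta-\frac2pH\Big].
\]
Now $dH/d\theta$ is proportional to $e^{(2/p'-1)\omega}$, which is nonincreasing as $p'\ge2$. So the bracket is a convex function of $\theta\in[0,1]$, and it vanishes at $\theta=1$. It can therefore change sign only from positive to negative. Since $G\to0$ as $\omega\to\pm\infty$, we conclude $G\ge0$.
\end{proof}

\subsection{The two halves of the radial mode}
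Attach to each $\rho$ the state $Z=|\phi'/\phi|^{p-1}$. On $(0,R)$, equation \eqref{eq:radial} becomes
\begin{equation}\label{eq:tip}
\frac{dZ}{d\rho}=F(Z)-\frac Z\rho .
\end{equation}
Here $Z\sim\rho/2$ near $0$, and $Z'>0$ throughout, because at a first zero of $Z'$ we would have $Z''=Z/\rho^2>0$. We call $\rho+\eps$ the \textbf{reach} of the state, and write it as $a+t$. Then $dt/d\rho=\sigma/\rho$, so $t$ increases from $0$ to $R-a$. As a function of $t$, the state $Y=\Yr(t)$ satisfies
\begin{equation}\label{eq:clock}
\Yr'(t)=\rho-\sigma=a+t-g=t+\psi .
\end{equation}
In particular $\Yr$ is increasing and convex.

On $(R,\Lambda)$ use the variable $\zeta=\Lambda-\rho$. Then $dZ/d\zeta=F(Z)+Z/\rho$, with $Z=0$ at $\zeta=0$. The quantity $x=\zeta+\eps$ has derivative $-\sigma/\rho$. It decreases from $a$ to $b:=\Lambda-R$ while $Y$ increases from $0$ to $Y_\infty$, and
\begin{equation}\label{eq:blunt}
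dY=(\rho+\sigma)\,|dx|=(\Lambda-x+g)\,|dx| .
\end{equation}

These two equations show $R-a>Y_\infty/R>a-b>0$. Hence
\begin{equation}\label{eq:Delta}
\Delta:=\Lambda-2a\quad\text{satisfies}\quad 0<\Delta<R-a .
\end{equation}
Two further constants will be needed:
\[
\Yb=\Yr(\Delta),\qquad C=\int_b^a(\Lambda-x)\,dx=\int_{\Lambda-a}^Ry\,dy .
\]

\begin{lemma}\label{le:K}
Let $\kappa=2a/\pi$. There exists $K\ge\kappa^2/2$ such that $\Yb\le0.7K$ and
\[
\psi(Y)\le\kappa\,\Phi(Y/K),\qquad 0\le Y\le\Yb .
\]
\end{lemma}

Since $\Phi(0.7)=0.5328\ldots$, the lemma implies that $g>a/2$ whenever $Y\le\Yb$.

\begin{proof}
Equations \eqref{eq:clock} and \eqref{eq:blunt} are unchanged if lengths ($a,b,g,\psi,t,x,\Lambda,\dots$) are divided by $\kappa$ and areas ($Y,K$) by $\kappa^2$. So we may compute as if $a=\pi/2$, and then $Y_\infty\ge1/2$ by Lemma~\ref{le:compare}(a).

Let $K=\max(Y_\infty,\Yb/0.7)$. If $K=Y_\infty$, then the claim follows from Lemma~\ref{le:compare}(b), since $\psi(Y_\infty)=\Phi(1)$.

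Otherwise $\Yb=0.7K>0.7Y_\infty$, and by the same lemma it suffices to show that $\bar\psi:=\psi(\Yb)\le\Phi(0.7)$. Put $\bar t=\Delta+(a-b)/2$. Integrate \eqref{eq:clock} over $(\Delta,R-a)$, and \eqref{eq:blunt} over $(b,a)$. Both intervals have length $a-b$, and we obtain
\[
Y_\infty-\Yb\ge(a-b)(\bar t+\bar\psi),\qquad Y_\infty\le(a-b)(\bar t+\pi).
\]
Thus $\bar t+\bar\psi<0.3(\bar t+\pi)$, which gives
\[
0.7\Delta+\bar\psi<0.943 .
\]
On the other hand $\psi(\Yr(t))$ is convex in $t$, so \eqref{eq:clock} yields
\[
0.35<\Yb\le\Delta(\Delta+\bar\psi)/2 .
\]
Eliminating $\bar\psi$ we find $0.7/\Delta-0.3\Delta<0.943$, and so $\Delta>0.6$. Hence $\bar\psi<0.523<\Phi(0.7)$.
\end{proof}

\section{\bf Rearrangement along the sides}\label{sec:rearr}

By affine invariance we may take
\[
T=\{(x,y):x>0,\ y>0,\ x+y<\Lambda\}.
\]
Then $|\nabla v|_T=\Lambda N(\nabla v)$, where $N(\nabla v)=\max(|v_x|,|v_y|,|v_x-v_y|)$, and \eqref{eq:main} becomes
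\begin{equation}\label{eq:goal}
\int_TN(\nabla v)^p\,dA\ge\min_c\int_T|v-c|^p\,dA .
\end{equation}

\begin{lemma}\label{le:rearr}
Given $v\in W^{1,p}(T)$, let $v^*$ be obtained by rearranging $v$ into a nondecreasing function on each horizontal segment of $T$. Then $v^*\in W^{1,p}(T)$ and $\int_TN(\nabla v^*)^p\,dA\le\int_TN(\nabla v)^p\,dA$.
\end{lemma}

\begin{proof}
Rearrangement is a contraction in $L^p$, and the energy is lower semicontinuous. So we may assume $v$ is continuous and piecewise affine, with $v_x\ne0$ on each piece. Let $m(y,c)$ be the length of $\{x:v(x,y)<c\}$. For $c$ in the range of $v(\cdot,y)$, this function is continuous, piecewise affine and strictly increasing in $c$, and $v^*(m(y,c),y)=c$. Thus $v^*$ is continuous and piecewise affine too.

For almost every such $(y,c)$, the equation $v(x,y)=c$ has $k\ge1$ solutions $x_j(y,c)$, which are locally affine. Changing variable from $x$ to $c$, we find the energies of $v$ and $v^*$ equal
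\[
\iint\sum_j\frac{n(\partial_yx_j)^p}{|\partial_cx_j|^{p-1}}\,dc\,dy\qquad\text{and}\qquad\iint\frac{n(m_y)^p}{m_c^{p-1}}\,dc\,dy ,
\]
where
\[
n(s)=\max(1,|s|,|1+s|)=\tfrac12+\max\big(\tfrac12,|s+\tfrac12|\big).
\]
Let $\chi_0$ equal $1$ if $v<c$ at the left end of the segment, and $0$ otherwise. Define $\chi_1$ likewise at the right end. Then $m=\sum_j\pm x_j+\chi_1(\Lambda-y)$, where the signs are those of $v_x$ and add up to $\chi_0-\chi_1$. Hence $m_c=\sum_j|\partial_cx_j|$ and
\[
m_y+\tfrac12=\sum_j\pm\big(\partial_yx_j+\tfrac12\big)+\tfrac12(1-\chi_0-\chi_1).
\]
If $k=1$ then the last term vanishes, and $n(m_y)=n(\partial_yx_1)$. If $k\ge2$ then
\[
n(m_y)\le1+\sum_j\big|\partial_yx_j+\tfrac12\big|\le\sum_jn(\partial_yx_j).
\]
In either case H\"older's inequality compares the two integrands as desired.
\end{proof}

Call an open set $U\subset T$ \textbf{good} for $v$ if $\int_UN(\nabla v)^p\,dA\ge\int_U|v|^p\,dA$. The empty set is good. Our task reduces to the following alternative.

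\begin{proposition}\label{pr:alt}
Suppose $v$ is smooth on $\overline T$ with $v_x>0>v_y$. Then at least one of the nodal domains $\Omega_+=\{v>0\}$ and $\Omega_-=\{v<0\}$ is good.
\end{proposition}

\begin{lemma}\label{le:reduce}
Proposition~\ref{pr:alt} implies \eqref{eq:goal} for all $v\in W^{1,p}(T)$.
\end{lemma}

\begin{proof}
Consider all functions $u$ that are equimeasurable with $v$ and have no greater energy. They form a compact subset of $L^p$, so one of them maximizes $\int_T(x-y)u\,dA$. This $u$ is nondecreasing in $x$, since otherwise $u^*$ would do strictly better. By symmetry it is nonincreasing in $y$. Dilating slightly, mollifying, and adding a small multiple of $x-y$, we approximate $u$ in $W^{1,p}$ by functions as in the Proposition. So we may assume $v$ itself is such a function.

Let $E_\pm$ be the set of $c\in[\min v,\max v]$ for which $\{\pm(v-c)>0\}$ is good for $v-c$. These two sets are closed, they contain $\max v$ and $\min v$ respectively, and by the Proposition they cover the interval. Hence they share a point $c$. Adding the two inequalities for that $c$ proves \eqref{eq:goal}.
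\end{proof}

\section{\bf Vector fields on the nodal domains}\label{sec:fields}

Let $v$ be as in Proposition~\ref{pr:alt}, with both nodal domains nonempty. The nodal curve $\Gamma$ is a smooth arc from a point $P_0=(x_0,y_0)$ of the hypotenuse to one of the axes. We always traverse it in this direction, so that $x$ and $y$ strictly decrease.

Write $S=x+y$, and call the lines $S=\text{const.}$ \textbf{diagonals}. On a diagonal that meets $\Gamma$, the domain $\Omega_-$ lies to the left of $\Gamma$. The remaining diagonals lie in $\Omega_-$ if $\Gamma$ ends on the side $y=0$, and in $\Omega_+$ if it ends on the side $x=0$. Replacing $v(x,y)$ by $-v(y,x)$ interchanges the two nodal domains, so every statement below has a mirror image.

\begin{lemma}\label{le:picone}
Let $U$ be the part of $\Omega_-$ between two diagonals. Let $X$ be a vector field on $\overline U\setminus\Gamma$ that is bounded away from $\Gamma$, and is locally Lipschitz except at finitely many boundary points. Suppose that at each point $X$ equals a number $Z\ge0$ times a convex combination of $(1,0)$, $(1,-1)$ and $(0,-1)$, and that
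\[
\diver X=F(Z)\ \text{ in }U,\qquad X\cdot\nu\le0\ \text{ on }\partial U\setminus\Gamma ,
\]
where $\nu$ is the outward normal. Then $U$ is good.
\end{lemma}

\begin{proof}
Let $f=(|v|-\delta)_+$. Since $|X\cdot\nabla f|\le ZN(\nabla f)$, Young's inequality gives
\[
\diver(f^pX)\ge f^pF(Z)-N(\nabla f)^p-(p-1)Z^{p'}f^p=f^p-N(\nabla f)^p .
\]
Integrate over $U$, and let $\delta\to0$.
\end{proof}

The simplest candidate is the \textbf{free field}, which takes the value $Z(\eps)\,(1,-1)$ at the point $(x-\eps,y+\eps)$, for $(x,y)\in\Gamma$ and $0<\eps\le a$. It is tangent to the diagonals and has divergence $F(Z)$. It extends only a distance $a$ from $\Gamma$, so we supplement it with layers along the sides.

\subsection{Corner layers}
Suppose $a<x_0<R$. Assign to $P_0$ the radial state with reach $x_0$, and let the state evolve along $\Gamma$ according to
\begin{equation}\label{eq:minus}
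dY=(x-g)\,|dy| .
\end{equation}
We call this evolution the \textbf{corner layer} of $\Omega_-$. The layer is \textbf{open} as long as $0<\eps<x$, which is true at $P_0$. It \textbf{closes} at a point where $\eps=x$, and \textbf{bursts} at a point where $\eps=0<x$. In either event the evolution stops. If $x_0\le a$, we say the layer closes at $P_0$.

While the layer is open, $Y$ stays positive. Indeed, $Y$ can decrease only where $x<g\le a$, and from such a point onward $\eps<x<a$.

Call the layer \textbf{settled} where $x\le g$. Equation \eqref{eq:minus} gives
\begin{equation}\label{eq:settled}
d(g-x)\ge\psi'(Y)\,(g-x)\,|dy| .
\end{equation}
So a settled layer remains settled, its $Y$ is nonincreasing from then on, and it never bursts.

The mirror image is the corner layer of $\Omega_+$, which for $a<y_0<R$ evolves by
\begin{equation}\label{eq:plus}
dY=(y-g)\,|dx| .
\end{equation}
We distinguish the two states by subscripts $\pm$ when necessary.

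\begin{lemma}\label{le:corner}
Suppose the corner layer of $\Omega_-$ closes at $P_1=(x_1,y_1)$, and let $S_1=x_1+y_1$. Then $\Omega_-\cap\{S>S_1\}$ is good. If in addition $\Gamma$ ends on the side $x=0$, then $\Omega_-$ is good.
\end{lemma}

\begin{proof}
For the first claim we may assume $x_0>a$. We stack up horizontal segments $(0,\ell)\times\{\eta\}$, each carrying a state. The first ones have $(\ell,\eta)=(\rho,\Lambda-\rho)$ and carry the radial state at $\rho$, for $\rho$ running from $0$ until the reach equals $x_0$. After that, each point $(x,y)$ of $\Gamma$ between $P_0$ and $P_1$ contributes the segment with
\[
(\ell,\eta)=(x-\eps,y+\eps).
\]
For the latter segments \eqref{eq:minus} gives $d\eta=(\ell/\sigma)\,dy$ and $d\eps/d\eta=1-\sigma/\ell$. Thus the heights $\eta$ strictly decrease, and
\[
\frac{dZ}{d\eta}=\frac Z\ell-F(Z).
\]
By \eqref{eq:tip}, this equation holds for the former segments too. Define
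\[
X(s,\eta)=Z\,(s/\ell,-1),\qquad 0<s<\ell .
\]
Then $\diver X=F(Z)$, and $X$ is tangent to the side $x=0$ and to the hypotenuse.

The right endpoints of the segments pass monotonically through the diagonals from $S=\Lambda$ down to $S=S_1$, where $\ell=0$. So the rest of $\Omega_-\cap\{S>S_1\}$ consists of the diagonal segments joining these endpoints to $\Gamma$. There we use the free field, which matches $X$ continuously. Lemma~\ref{le:picone} now proves the first claim.

If $\Gamma$ ends on the side $x=0$, then the free field covers all of $\Omega_-\cap\{S<S_1\}$, because $x_1\le a$. It points inward along $x=0$, so Lemma~\ref{le:picone} applies again.
\end{proof}

\subsection{The bottom layer}
If $\Gamma$ ends on the side $y=0$, then the free field would exit $\Omega_-$ through that side, and another layer is needed. For $Q\in\Gamma$ let
\[
\mathcal A(Q)=\int y\,|dx| ,
\]
the integral being taken over the part of $\Gamma$ after $Q$.

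\begin{lemma}\label{le:bottom}
Suppose $\Gamma$ ends on the side $y=0$. Let $P_1=(x_1,y_1)\in\Gamma$, with $y_1>0$ and $\xi:=a-x_1\ge0$, and let $S_1=x_1+y_1$. If
\begin{equation}\label{eq:area}
\xi y_1-\tfrac12\xi^2+\mathcal A(P_1)\ge C,
\end{equation}
then $\Omega_-\cap\{S<S_1\}$ is good.
\end{lemma}

\begin{proof}
Solve $dZ/d\zeta=F(Z)+Z/(S_1-\zeta)$ with $Z(0)=0$. The solution blows up before $\zeta=S_1$, because $W=(S_1-\zeta)Z$ is positive and satisfies $W'\ge(p-1)W^{p'}(S_1-\zeta)^{1-p'}$, with $p'\ge2$. As in \eqref{eq:blunt}, the point $(x,y)=(\zeta+\eps,S_1-\zeta-\eps)$ moves leftward along the line $S=S_1$, starting at $x=a$, and
\begin{equation}\label{eq:bottom}
dY=(y+g)\,|dx|,\qquad y+g>0 .
\end{equation}
(The coordinate $y$ may be negative at first.) If the point arrives at $P_1$ before the blow-up, let it continue along $\Gamma$, with the state still governed by \eqref{eq:bottom}.

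We claim $Y$ reaches $Y_\infty$ at some point $P_2=(x_2,y_2)$ of this path. Suppose not. Then $\int y\,|dx|$ over the whole path equals the left side of \eqref{eq:area}. Regard $y$ as a function of $Y$. Since $S$ never increases, we have $dy/dY\le1/(y+g)$, with initial value $S_1-a\le\Lambda-a$. The function $y_*=\Lambda-x$ in \eqref{eq:blunt} solves the corresponding equation with initial value $\Lambda-a$. Hence $y\le y_*$, and
\[
\int y\,|dx|=\int\frac y{y+g}\,dY<\int_0^{Y_\infty}\frac{y_*}{y_*+g}\,dY=C .
\]
This contradicts \eqref{eq:area}, and proves the claim.

To each point $(x,y)$ of the path before $P_2$, attach the vertical segment $\{\zeta\}\times(0,m)$ with $(\zeta,m)=(x-\eps,y+\eps)$. By \eqref{eq:bottom} we have $d\zeta=(m/\sigma)|dx|$ and $dZ/d\zeta=F(Z)+Z/m$. So $\zeta$ increases from $0$ to $x_2$, and the field
\[
X(\zeta,s)=Z\,(1,-s/m),\qquad 0<s<m,
\]
has divergence $F(Z)$. It vanishes on $x=0$, and is tangent to $y=0$ and to $S=S_1$.

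The segments cover the part of $\Omega_-$ below the diagonal through $P_2$, since $x<x_2$ there. Their upper endpoints pass monotonically through the diagonals. So whatever remains of $\Omega_-\cap\{S<S_1\}$ consists of the diagonal segments joining these endpoints to $\Gamma$. We use the free field on those, and apply Lemma~\ref{le:picone}.
\end{proof}

\section{\bf Competition between the two corner layers}\label{sec:key}

Suppose $x_0>a$ and $y_0>a$. Then $x_0$ and $y_0$ are less than $\Lambda-a=a+\Delta$, so both corner layers are defined and both start with $Y<\Yb$. We show that if one of them rises to $\Yb$, then the other has settled, with room to spare.

\begin{lemma}\label{le:key}
Let $P$ be the first point of $\Gamma$ at which $Y_+=\Yb$. Assume that before $P$ both layers are open and $Y_-\le\Yb$. Then
\begin{equation}\label{eq:key}
(g_--x)\,y\ge Y_-\qquad\text{at }P .
\end{equation}
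\end{lemma}

\begin{proof}
As in Lemma~\ref{le:K}, we rescale so that $a=\pi/2$ and $K\ge1/2$. Put
\[
\varphi(Y)=\Phi(Y/K),\qquad g_0=\frac\pi2-\Phi(0.7)>1.03 .
\]
The layer of $\Omega_+$ cannot be settled before $P$, and so $y>g_+\ge g_0$ there.

\smallskip
\emph{Step 1: a preserved inequality.} Prefix to $\Gamma$ the part of the hypotenuse running from $(a,\Lambda-a)$ to $P_0$, and on it set $Y_-=\Yr(x-a)$ and $Y_+=\Yr(y-a)$. By \eqref{eq:clock}, \eqref{eq:minus} and \eqref{eq:plus}, the equations
\[
dY_-=-(x-g_-)\,dy,\qquad dY_+=-(y-g_+)\,dx
\]
hold along the whole extended path. The coordinate $y$ decreases along this path, and a dot will denote $-d/dy$. Define
\[
r=\int_{Y_+}^{\Yb}\frac{ds}{y-g(s)},\qquad J=\int_{Y_+}^{\Yb}\frac{ds}{(y-g(s))^2},\qquad w=a-x+r ,
\]
where $g(s)$ is the value of $g$ in the state $Y=s$. Then $\dot w=J$ and $yJ\ge r$. At the initial point, $r=w=Y_-=0$. Also $r\to0$ at $P$, because on $\Gamma$ the number $r$ is at most the horizontal distance to $P$.

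From now on write $Y=Y_-$, and consider
\[
I=\big(w-\varphi(Y)\big)y-Y .
\]
Since $\psi\le\varphi$, the lemma will follow once we show $I\ge0$. We have $\dot Y=x-g_-=r-w+\psi(Y)$, and therefore
\[
\dot I=yJ-r+\varphi(Y)-\psi(Y)-y\varphi'(Y)\dot Y .
\]
Where $\dot Y\le0$, this gives $\dot I\ge0$. Where $\dot Y>0$, we will prove
\begin{equation}\label{eq:need}
yJ-r\ge\varphi'(Y)\,(ry-Y).
\end{equation}
Because $y\dot Y\le ry-Y-I$, it follows that $\dot I\ge\varphi'(Y)I$ at those points. As $I$ starts at $0$ and $\varphi'(Y)$ is bounded, $I$ can never become negative.

\smallskip
\emph{Step 2: a lower bound on $J$.} Let $\delta=\Yb-Y_+$. The average of $\psi$ over $[Y_+,\Yb]$ is at most $\int_0^1\Phi(0.7-s\delta/K)\,ds$. This expression is convex in $\delta\in[0,0.7K]$, so it lies below its chord. Since
\[
\int_0^{0.7}h\,\Phi'(h)\,dh=\tfrac34\Phi(0.7)-0.35\sqrt{0.21}>0.239>0.48\times0.7^2,
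\]
the average is at most $\Phi(0.7)-\beta\delta$, where $\beta=0.48/K$.

Chebyshev's integral inequality, applied to the oppositely ordered functions $y-g$ and $(y-g)^{-2}$, now gives $r\le J(y-g_0-\beta\delta)$. Cauchy--Schwarz gives $J\delta\ge r^2$. Hence $(y-g_0)J\ge r+\beta r^2$, which rearranges to
\[
y(y-g_0)(yJ-r)\ge\beta(ry)^2+g_0\,ry .
\]
Put $M=y(y-g_0)\varphi'(Y)$. Then \eqref{eq:need} holds provided
\[
\beta z^2-(M-g_0)z+MY\ge0\qquad\text{for all }z\ge0,
\]
that is, provided $M\le g_0+2\beta Y+2\sqrt{\beta Y(g_0+\beta Y)}$. Writing $Y=Ku^2$, with $0\le u\le\sqrt{0.7}<0.84$, we see it suffices to prove
\begin{equation}\label{eq:M}
M\le1.03+1.4u+0.96u^2\qquad\text{wherever }\dot Y>0 .
\end{equation}

\smallskip
\emph{Step 3: an upper bound on $y$.} Write $Y=\Yr(t)$. On the hypotenuse, $y+t=a+\Delta$. At a point of $\Gamma$ where $\dot Y>0$, the layer of $\Omega_-$ has not yet settled, so $t$ has been increasing. Up to that point $x\le x_0\le a+t$, and
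\[
\dot t=\frac{x-g_-}{a+t-g_-}\le1 .
\]
Hence $y\le a+\Delta-t$. Next, \eqref{eq:clock} gives $\Yr\le t^2/2+t\psi$, so that $\Yr'\ge\sqrt{2\Yr}$. Therefore
\[
y\le\frac\pi2+\sqrt{2\Yb}-\sqrt{2Y}\le\frac\pi2+\sqrt{2K}\big(\sqrt{0.7}-u\big).
\]
As $2K\ge1$, we deduce $y\le\sqrt{2K}\,(2.41-u)$ and $y-g_0\le\sqrt{2K}\,(1.37-u)$. Since $\varphi'(Y)=u/(K\sqrt{1-u^2})$, we obtain
\[
M\le u\,h(u),\qquad\text{where}\quad h(u)=2(2.41-u)\,q(u),\quad q(u)=\frac{1.37-u}{\sqrt{1-u^2}} .
\]

\smallskip
\emph{Step 4: proof of \eqref{eq:M}.} We have
\[
q'=\frac{1.37u-1}{(1-u^2)^{3/2}},\qquad q''=\frac{2.74u^2-3u+1.37}{(1-u^2)^{5/2}}>0 .
\]
On $[0,0.52]$, the function $h$ is a product of positive, decreasing, convex functions, and so is convex. Its values satisfy $h(0)<6.61$, $h(0.3)<4.74$ and $h(0.52)<3.77$. On $[0.52,0.84]$ we have $q\le1$, since this holds at both endpoints. These facts give the middle column of the following table.
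\[
\begin{array}{c|c|c}
\text{interval}&\text{upper bound }L(u)\text{ for }h&1.03+1.4u+0.96u^2-uL(u)\\ \hline
{[0,\,0.3]}&6.61-6.2u&7.16u^2-5.21u+1.03\\
{[0.3,\,0.52]}&6.06-4.4u&5.36u^2-4.66u+1.03\\
{[0.52,\,0.84]}&4.82-2u&2.96u^2-3.42u+1.03
\end{array}
\]
Each quadratic in the last column has negative discriminant. Thus \eqref{eq:M} holds, and the lemma is proved.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main}: the inequality for $1\le p\le2$}\label{sec:proof}

Assume first that $p>1$. By Lemma~\ref{le:reduce} we need only prove Proposition~\ref{pr:alt}. By symmetry we may suppose $\Gamma$ ends on the side $y=0$.

If $x_0\le a$, then at $P_1=P_0$ we have
\begin{equation}\label{eq:hyp}
\xi y_0-\tfrac12\xi^2=\int_{\Lambda-a}^{y_0}y\,dy .
\end{equation}
In particular, if $y_0\ge R$ then $x_0\le b<a$ and \eqref{eq:area} holds, so that $\Omega_-$ is good by Lemma~\ref{le:bottom}.

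Suppose $y_0<R$. The corner layer of $\Omega_+$ cannot be open at the end of $\Gamma$, where $y=0$. If it closes, then $\Omega_+$ is good by the mirror image of Lemma~\ref{le:corner}. So we assume from now on that
\[
\text{the corner layer of $\Omega_+$ bursts,}
\]
and we show that $\Omega_-$ is good. By Lemmas~\ref{le:corner} and \ref{le:bottom}, it is enough to show that the corner layer of $\Omega_-$ closes at a point $P_1$ with $y_1>0$ that satisfies \eqref{eq:area}.

The layer of $\Omega_+$ is never settled. Hence $Y_+=\Yr(t_+)$ increases to $Y_\infty$, and $g_+<y\le y_0\le a+t_+$. By \eqref{eq:plus} and \eqref{eq:clock},
\[
y\,|dx|=\frac y{y-g_+}\,dY_+\ge\frac{a+t_+}{a+t_+-g_+}\,dY_+=(a+t_+)\,dt_+ .
\]
Thus at every point $Q$ before the burst,
\begin{equation}\label{eq:A}
\mathcal A(Q)\ge\int_{a+t_+(Q)}^Ry\,dy .
\end{equation}
If $x_0\le a$, then adding \eqref{eq:hyp} to \eqref{eq:A} with $Q=P_0$ gives \eqref{eq:area} at $P_1=P_0$, and we are done.

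There remains the case $x_0>a$, $y_0>a$ of Section~\ref{sec:key}. Let $P$ be the point where $Y_+=\Yb$. Then \eqref{eq:A} gives
\[
\mathcal A(P)\ge C .
\]
The state $Y_-$ cannot reach $\Yb$ at or before $P$. Otherwise the mirror image of Lemma~\ref{le:key} would show that the layer of $\Omega_+$ had settled. So the layer of $\Omega_-$ either closes at or before $P$, or is still open at $P$.

\smallskip
(i) Suppose it closes at $P_1$, at or before $P$. By Lemma~\ref{le:K} we have $y_1>g_+>a/2\ge\xi/2$. Since $\mathcal A(P_1)\ge\mathcal A(P)\ge C$, condition \eqref{eq:area} holds.

\smallskip
(ii) Suppose it is open at $P=(x_P,y_P)$. We now drop the subscript ``$-$''. By Lemma~\ref{le:key}, the layer is settled at $P$ and $x_P<a$. Beyond $P$, equations \eqref{eq:minus} and \eqref{eq:settled} give
\[
d\big[(g-x)y-Y\big]=y\,d(g-x)\ge0,
\]
so \eqref{eq:key} persists as long as the layer is open. During that time $\eps<x_P<a$, which keeps $Y$, and hence $y$, bounded away from $0$. The layer cannot burst, so it must close at some point $P_1$ with $y_1>0$.

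At $P_1$ we have $\eps=x_1=a-\xi$ and $g-x_1=\sigma$. Write $Y_1,\psi_1,\sigma_1$ for the values there. As functions of $\eps$, the quantity $\sigma$ is concave and $\psi=a-\eps-\sigma$ is convex, and both vanish at $\eps=a$. Hence
\[
\sigma_1y_1\ge Y_1=\int_{x_1}^a\sigma\,d\eps\ge\tfrac12\xi\sigma_1,\qquad \tfrac12\xi^2-Y_1=\int_{x_1}^a\psi\,d\eps\le\tfrac12\xi\psi_1 .
\]
The first inequality says $y_1\ge\xi/2$. Since $\psi$ is nonincreasing beyond $P$, the second then gives
\begin{equation}\label{eq:last}
\tfrac12\xi^2-Y_1\le\psi_Py_1 ,
\end{equation}
where $\psi_P$ is the value at $P$.

Finally, \eqref{eq:minus} implies
\[
y\,|dx|=d\big[(a-x)y-Y\big]+\psi\,|dy| .
\]
By \eqref{eq:key}, the bracket is at least $\psi_Py_P$ at $P$. Integrating from $P$ to $P_1$ and using \eqref{eq:last},
\begin{align*}
\mathcal A(P)-\mathcal A(P_1)&\le\xi y_1-Y_1-\psi_Py_P+\psi_P(y_P-y_1)\\
&\le\xi y_1-\tfrac12\xi^2 .
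\end{align*}
Since $\mathcal A(P)\ge C$, we have \eqref{eq:area}. This proves Proposition~\ref{pr:alt}, and hence \eqref{eq:main} for $1<p\le2$.

\subsection*{The endpoint $p=1$}
Use the measure $2t\,dt$ on $(0,1)$. Since $2t\ge2\sqrt2\min(t^2,1-t^2)$, the coarea formula shows that a monotone $C^1$ function $f$ with median $m$ satisfies $\|f'\|_1\ge2\sqrt2\,\|f-m\|_1$.

Take $f(t)=\phi(\Lambda_pt)$, and apply this inequality to $|f-m|^{p-1}(f-m)$. H\"older's inequality gives $p\|f'\|_p\ge2\sqrt2\,\|f-m\|_p$. By \eqref{eq:parts} we have $\|f'\|_p=\Lambda_p\|f\|_p\le\Lambda_p\|f-m\|_p$, and so $\Lambda_p\ge2\sqrt2/p$. Letting $p\to1$ in \eqref{eq:main} proves the case $p=1$ for smooth $v$, and hence for all $v$ by density.

\subsection*{Sharpness}
If $\lambda$ is a barycentric coordinate, then $|\nabla\lambda|_T=1$, and $1-\lambda$ has distribution $2t\,dt$ under normalized area. For $p>1$, the identities \eqref{eq:parts} therefore give equality in \eqref{eq:main} when $v=\phi(\Lambda_p(1-\lambda))$, the minimum being attained at $c=0$. For $p=1$, equality is approached by functions of $\lambda$ that approximate the indicator of $\{1-\lambda<1/\sqrt2\}$. The proof of the theorem is complete.

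\section{\bf Proof of Theorem~\ref{th:large}: failure for large $p$}

First we bound $\Lambda_p$ from below, for $p>2$. Let $f(t)=\phi(\Lambda_pt)$, which vanishes at $c=R/\Lambda_p$, and put $\gamma=(p-2)/(p-1)$. On each of the intervals $I=(0,c)$ and $I=(c,1)$, H\"older's inequality gives
\[
|f(t)|^p\le\Big|\frac{t^\gamma-c^\gamma}\gamma\Big|^{p-1}\int_I|f'(s)|^ps\,ds .
\]
Integrate against $t\,dt$ and use \eqref{eq:parts}. Substituting $s=t^\gamma$, for which $t\,dt\le\gamma^{-1}s\,ds$, and writing $s_0=c^\gamma$, we obtain from the two intervals
\[
\Lambda_p^{-p}\le\gamma^{-p}\,\frac{s_0^{p+1}}{p^2}\qquad\text{and}\qquad\Lambda_p^{-p}\le\gamma^{-p}\,\frac{(1-s_0)^p}p .
\]
Take the geometric mean. As $p\to\infty$ we have $\gamma^p\to1/e$, and the maximum of $s_0^{p+1}(1-s_0)^p$ over $s_0\in[0,1]$ is asymptotic to $2^{-2p-1}$. Hence
\begin{equation}\label{eq:lower}
\Lambda_p^p\ge\big(1+o(1)\big)\frac{\sqrt2}e\,2^pp^{3/2}.
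\end{equation}

Next we construct a trial function on the equilateral triangle $E$ with vertices $(\pm1/2,0)$ and $(0,\sqrt3/2)$, which has $D=1$. Fix $0<\omega<\pi$ and let $k(x)=\omega\tan\omega x$, so that $k'=\omega^2+k^2$. For a small fixed $\delta>0$, put
\[
v(x,y)=x-\tfrac12k(x)\min(y,\delta)^2 .
\]
For $y<\delta$ we have
\[
|\nabla v|^2=1-\omega^2y^2+\tfrac14k'(x)^2y^4 ,
\]
and for $y>\delta$ the gradient has length $1-\tfrac12k'(x)\delta^2\le1-\tfrac12\omega^2\delta^2$. By Laplace's method,
\[
\int_E|\nabla v|^p\,dA\le\big(1+o(1)\big)\int_0^\infty e^{-p\omega^2y^2/2}\,dy=\big(1+o(1)\big)\frac1\omega\sqrt{\frac\pi{2p}} .
\]

The function $v$ is odd in $x$, so $\int_E|v-c|^p\,dA$ is least when $c=0$. At horizontal distance $s$ from either base vertex, the triangle has height $\sqrt3\,s$ and $|v|=\frac12-s+O(s^2)$. Therefore
\[
\int_E|v|^p\,dA\ge\big(1+o(1)\big)\,2\int_0^\infty\sqrt3\,s\,2^{-p}e^{-2ps}\,ds=\big(1+o(1)\big)\frac{\sqrt3}{2p^2}\,2^{-p}.
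\]
Dividing, and then letting $\omega\to\pi$, we find
\[
\limsup_{p\to\infty}\frac{\mu_{1,p}(E)}{2^pp^{3/2}}\le\sqrt{\frac2{3\pi}} .
\]
Together with \eqref{eq:lower}, this proves the theorem.

\end{document}
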